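\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Avoiding zeros in $3$-flows and $5$-flows of bridgeless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every bridgeless graph with $m$ edges has a $5$-flow that vanishes on at most
$53m/1050$ edges, and a $3$-flow that vanishes on at most $13m/70$ edges.
For $4$-edge-connected graphs we obtain a $3$-flow that vanishes on at most $34m/315$ edges.
The best earlier bounds known to us are $m/15$, $m/4$, and $m/6$, respectively.
The first and the third result are approximate forms of Tutte's $5$-flow and $3$-flow
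conjectures. The second one is within $2m/105$ of the lower bound given by $K_4$.
All three bounds hold for arbitrary non-negative edge weights.
\end{abstract}

\section{Introduction}

Tutte \cite{tutte49,tutte54} introduced integer flows to extend face colourings from plane
graphs to all graphs. Let $G$ be a finite graph with a fixed orientation; loops and parallel
edges are allowed. A \emph{flow} assigns real numbers to the edges so that the inflow equals
the outflow at each vertex. It is a \emph{$k$-flow} if its values are integers of absolute
value less than $k$. The edges with value $0$ are the \emph{zeros} of the flow, and a flow
without zeros is \emph{nowhere-zero}. Two conjectures of Tutte have shaped the subject
(see \cite{zhang}).

\begin{conjecture}\label{con5}
Every bridgeless graph has a nowhere-zero $5$-flow.
\end{conjecture}
\begin{conjecture}\label{con3}
Every $4$-edge-connected graph has a nowhere-zero $3$-flow.
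\end{conjecture}

Both statements hold if one more flow value is allowed, by the $6$-flow theorem of
Seymour \cite{seymour} and the $4$-flow theorem of Jaeger \cite{jaeger}. Lov\'asz, Thomassen,
Wu, and Zhang \cite{ltwz} proved Conjecture~\ref{con3} for $6$-edge-connected graphs.

Another way to approach the conjectures is to keep the flow values and to tolerate some zeros.
Let $z_k(t)$ be the least number $z$ such that every $t$-edge-connected graph with $m$ edges
has a $k$-flow with at most $zm$ zeros. DeVos, McDonald, Pivotto, Rollov\'a, and \v S\'amal
\cite{devos} studied flows with few zeros and proved that $z_3(3)=1/6$; the graph $K_4$ is
extremal. Their theorem does not apply to graphs with $2$-edge-cuts, where subdivided edges
can play the role of heavy edges.

To our knowledge, the best general bounds in three of the remaining cases are
\begin{equation}\label{old}
z_5(2)\le \frac1{15},\qquad z_3(2)\le \frac14,\qquad z_3(4)\le \frac16 .
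\end{equation}
The first bound comes from $4$-flows, for which it is attained by the Petersen graph.
It follows from the method of Kaiser, Kr\'al', and Norine \cite{kkn}, and we believe it was
first observed by Kr\'al' (see \cite{devos}). The second bound follows from the $6$-flow
theorem. The third one is the value of $z_3(3)$. Thus the first bound makes no use of the
additional flow value, and the third makes no use of the additional connectivity.

\begin{problem}\label{prob}
Can the bounds in (\ref{old}) be improved?
\end{problem}

We answer this question affirmatively in all three cases by proving that
$$
z_5(2)\le \frac{53}{1050}<\frac1{19.8},\qquad
z_3(2)\le \frac{13}{70}<\frac1{5.38},\qquad
z_3(4)\le \frac{34}{315}<\frac1{9.26}.
$$
For $5$-flows in cyclically $6$-edge-connected cubic graphs we get the ratio $1/27$.
We do not determine any of the three constants. Conjectures \ref{con5} and \ref{con3},
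which say that $z_5(2)=0$ and $z_3(4)=0$, remain open. For $z_3(2)$, the gap to the lower
bound $1/6$ shrinks from $1/12$ to $2/105$.

Our starting point is the way Candr\'akov\'a and Luko\v tka \cite{cl}, refining \cite{lmms},
avoid $5$-circuits in a $2$-factor. They bound the number of unwanted objects by a linear
function of a perfect matching, using that the matching meets every odd cut, and they evaluate
this function at the point $(1/3,\dots,1/3)$ of the perfect matching polytope. We do the same
for zeros, with joins in place of perfect matchings. The successive weights $1/3$, $1/5$, and
$1/7$ are taken from \cite{kkn}. Building a flow from even subgraphs is classical
\cite{jaeger}, and so is rounding a real flow to an integer one \cite{gtz}.

What we add is the following. We round real flows whose values may be smaller than $1$.
The expected number of zeros is then a piecewise linear function of the flow. We choose the
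flow so that a perturbation with a random sign lowers this function on the edges where the
flow vanishes, and leaves its expectation unchanged on all other edges.

\section{The improved bounds for $3$-flows}\label{sec3}

We begin with $3$-flows, where the argument is shorter. A \emph{weighted graph} is a graph
$G=(V,E)$ with a non-negative weight $w(e)$ on each edge; $w(A)$ denotes the total weight of
$A\subseteq E$. A \emph{cut} is the set of all edges with exactly one end in some
$X\subseteq V$. A cut is \emph{odd} if it has an odd number of edges.

\begin{theorem}\label{thm1}
Every bridgeless weighted graph has a $3$-flow whose zeros have total weight at most
$\frac{13}{70}w(E)$. If, in addition, the graph has no cut of size $3$, then it has a $3$-flow
whose zeros have total weight at most $\frac{34}{315}w(E)$.
\end{theorem}

The proof relies on three classical results. We call a set of edges \emph{even} if every
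vertex has even degree in it. An even set meets every cut in an even number of edges.
A \emph{join} is the complement of an even set. All random objects in this paper take finitely
many values, and we discard outcomes of probability zero.

The first lemma is the theorem of Edmonds and Johnson \cite{ej} on the $T$-join polyhedron,
where $T$ is the set of vertices of odd degree in $A$.

\begin{lemma}\label{lemmaEJ}
Let $A\subseteq E$, and let $p\colon E\to[0,\infty)$ satisfy $\sum_{e\in C}p_e\ge1$ for every
cut $C$ with $|C\cap A|$ odd. Then there is a random set $Q\subseteq E$ such that $A\sd Q$ is
always even and $\Pr(e\in Q)\le p_e$ for every edge $e$.
\end{lemma}

The second lemma is the integrality of the polytope of circulations with integer bounds
(see \cite{schrijver}).

\begin{lemma}\label{lemmaInt}
Every flow $f$ is a convex combination of integer flows $\varphi$ such that
$\lfloor f(e)\rfloor\le\varphi(e)\le\lceil f(e)\rceil$ for every edge $e$.
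\end{lemma}

The third lemma is due to Tutte \cite{tutte49} (see also \cite{zhang}).

\begin{lemma}\label{lemmaTutte}
Let $\varphi$ be an integer flow and let $k\ge2$ be an integer. There is a $k$-flow whose
zeros are exactly the edges $e$ for which $k$ divides $\varphi(e)$.
\end{lemma}

For $A=E$, Lemma~\ref{lemmaEJ} produces a random join $J$ from any vector $p$ that has sum at
least $1$ on every odd cut. We say that such a vector is \emph{feasible} and that $J$ is
\emph{drawn from} $p$.

\begin{observation}\label{obsTight}
Let $J$ be drawn from $p$, and let $C$ be an odd cut with $\sum_{e\in C}p_e=1$.
Then $J$ always contains exactly one edge of $C$.
\end{observation}
\begin{proof}
The number $|J\cap C|$ is odd, and its expectation is at most $1$.
\end{proof}

For a real number $x$, let $\|x\|_k$ be the distance from $x$ to the nearest multiple of $k$.
We define the \emph{cost} of $x$ as
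$$
c_k(x)=\max\{0,\,1-\|x\|_k\}.
$$
The next observation turns a real flow of small cost into a $k$-flow with few zeros.

\begin{observation}\label{obsRound}
Let $k\ge2$ be an integer, and let $f$ be a random flow such that the expectation of
$c_k(f(e))$ is at most $z$ for every edge $e$. Then there is a $k$-flow whose zeros have total
weight at most $z\cdot w(E)$.
\end{observation}
\begin{proof}
Fix an outcome $f$ with $\sum_{e}w(e)c_k(f(e))\le z\cdot w(E)$. Choose $\varphi$ at random
according to the convex combination from Lemma~\ref{lemmaInt}. The number $\varphi(e)$ is
$\lfloor f(e)\rfloor$ or $\lceil f(e)\rceil$, and its expectation is $f(e)$. Hence it equals a
given integer $j$ with probability $\max\{0,1-|f(e)-j|\}$. At most one multiple of $k$ is at
distance less than $1$ from $f(e)$, so $k$ divides $\varphi(e)$ with probability $c_k(f(e))$.
For some outcome $\varphi$, the edges with values divisible by $k$ therefore have weight at
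most $z\cdot w(E)$. We apply Lemma~\ref{lemmaTutte} to this outcome.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We prove both statements together. Let $\lambda=3$ for the first one and $\lambda=5$ for the
second one, so that every odd cut of $G$ has at least $\lambda$ edges. We choose three joins,
one after another.

\begin{lemma}\label{lemmaJoins}
Let $\lambda\ge3$ be odd, and suppose that every odd cut has at least $\lambda$ edges.
There are random joins $J_1$, $J_2$, and $J_3$ with the following properties.
\begin{enumerate}
\item Every edge belongs to $J_1$ with probability at most $1/\lambda$.
\item Given $J_1$, an edge belongs to $J_2$ with probability at most
$$
a=\frac1{\lambda+2}\ \text{ if it is in $J_1$,}\qquad
b=\frac{\lambda+1}{(\lambda-1)(\lambda+2)}\ \text{ otherwise.}
$$
\item Given $J_1$ and $J_2$, an edge of $J_1\cap J_2$ belongs to $J_3$ with probability at
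most $1/(\lambda+4)$.
\item Every cut of size $\lambda$ contains exactly one edge of $J_1$ and exactly one edge
of $J_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $(1/\lambda,\dots,1/\lambda)$ is feasible, and we draw $J_1$ from it.
By Observation~\ref{obsTight}, every cut of size $\lambda$ contains exactly one edge of $J_1$.

Consider the vector equal to $a$ on $J_1$ and to $b$ elsewhere. Its sum on a cut of size
$\lambda$ is $a+(\lambda-1)b=1$. Every other odd cut has at least $\lambda+2$ edges, and since
$b\ge a$, its sum is at least $1$. Thus the vector is feasible, and we draw $J_2$ from it.
By Observation~\ref{obsTight}, the join $J_2$ contains exactly one edge of every cut of size
$\lambda$, and exactly one edge of every cut of size $\lambda+2$ that is contained in $J_1$.

Consequently, every odd cut contained in $J_1\cap J_2$ has at least $\lambda+4$ edges.
The vector equal to $1/(\lambda+4)$ on $J_1\cap J_2$ and to $1$ elsewhere is therefore
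feasible, and we draw $J_3$ from it.
\end{proof}

Let $S=J_1\sd J_2$ and $Z=J_1\cap J_2$. The set $S$ is even, as it is the symmetric difference
of the even sets $E-J_1$ and $E-J_2$. Every even set decomposes into circuits. Hence it
carries a \emph{unit flow}, that is, a flow with values $\pm1$ on the set and $0$ elsewhere.
Let $f_1$, $f_2$, and $f_3$ be unit flows on $E-J_1$, $S$, and $E-J_3$, respectively.
After these flows are fixed, we choose a sign $\sigma\in\{-1,1\}$ uniformly at random and put
$$
g=\frac32f_1+\frac34f_2,\qquad f=g+\frac{\sigma}4f_3 .
$$
Fix an edge $e$. We first bound the expectation of $c_3(f(e))$ for given $J_1$ and $J_2$,
according to the number of these two joins that contain $e$.

\medskip
\noindent{\bf Part 1:} Suppose that $e\notin J_1\cup J_2$. Then $g(e)=\pm3/2$, so
$\|f(e)\|_3\ge5/4$ and the cost is $0$.

\medskip
\noindent{\bf Part 2:} Suppose that $e\in S$. Then $g(e)\in\{\pm3/4,\pm9/4\}$, so
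$\|g(e)\|_3=3/4$. If $e\in J_3$, the cost is $1/4$. Otherwise $\|f(e)\|_3$ equals $1/2$ for
one value of $\sigma$ and $1$ for the other, which gives the costs $1/2$ and $0$.
In both cases the expected cost is $1/4$.

\medskip
\noindent{\bf Part 3:} Suppose that $e\in Z$. Then $g(e)=0$. The cost is $1$ if $e\in J_3$
and $3/4$ otherwise. By property 3 of Lemma~\ref{lemmaJoins}, the expected cost is at most
$$
d=\frac34+\frac1{4(\lambda+4)}.
$$

\medskip
Next we average over $J_2$. By property 2 and since $d>1/4$, the expected cost for given
$J_1$ is at most
$$
\alpha=\frac{1-a}4+ad\ \text{ if $e\in J_1$,}\qquad
\beta=\frac b4\ \text{ otherwise.}
$$
This bound is an affine function of the incidence vector of $J_1$, and $\alpha>\beta$.
By property 1, the expectation of $c_3(f(e))$ is at most
$z=\bigl(\alpha+(\lambda-1)\beta\bigr)/\lambda$. The values are as follows.
\begin{center}
\begin{tabular}{c|cccccc}
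$\lambda$ & $a$ & $b$ & $d$ & $\alpha$ & $\beta$ & $z$\\ \hline
$3$ & $1/5$ & $2/5$ & $11/14$ & $5/14$ & $1/10$ & $13/70$\\
$5$ & $1/7$ & $3/14$ & $7/9$ & $41/126$ & $3/56$ & $34/315$
\end{tabular}
\end{center}
Observation~\ref{obsRound} now gives both statements.
\end{proof}

\section{A covering lemma for $5$-flows}

The perturbation in Section~\ref{sec3} may use any edge of $S$, and this limits its size.
For $5$-flows we add a second, larger perturbation, which does increase the cost on $S$.
It should therefore cover most of $Z$ and little of $S$.

\begin{lemma}\label{lemmaCover}
Let $G$ be a bridgeless graph, and let $J_1$ and $J_2$ be joins, each containing exactly one
edge of every cut of size $3$. Let $S=J_1\sd J_2$ and $Z=J_1\cap J_2$. There is a random even
set $F$ such that
\begin{enumerate}
\item every edge of $S$ belongs to $F$ with probability at most $1/5$;
\item every edge of $Z$ belongs to $F$ with probability at least $4/5$.
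\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be equal to $1/5$ on $S\cup Z$ and to $1$ elsewhere. We check the assumption of
Lemma~\ref{lemmaEJ} for $A=Z$. Let $C$ be a cut with $|C\cap Z|$ odd. If $C$ has an edge
outside $S\cup Z$, then its sum is at least $1$. Suppose that $C\subseteq S\cup Z$.
Since $S$ is even, $|C\cap S|$ is even, and so $|C|$ is odd. We have $|C|\ne1$ because $G$ is
bridgeless. We also have $|C|\ne3$, because a cut of size $3$ has at most two edges in
$J_1\cup J_2=S\cup Z$. Hence $|C|\ge5$, and the sum is again at least $1$.

Let $Q$ be the random set from Lemma~\ref{lemmaEJ}, and let $F=Z\sd Q$. This set is even.
An edge of $S$ belongs to $F$ exactly when it belongs to $Q$, and an edge of $Z$ belongs to
$F$ exactly when it does not belong to $Q$. Both properties follow.
\end{proof}

\section{Avoiding zeros in $5$-flows}

We now combine the joins from Section~\ref{sec3} with Lemma~\ref{lemmaCover}.

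\begin{theorem}\label{thm2}
Every bridgeless weighted graph has a $5$-flow whose zeros have total weight at most
$\frac{53}{1050}w(E)$.
\end{theorem}
\begin{proof}
Take $J_1$, $J_2$, and $J_3$ from Lemma~\ref{lemmaJoins} with $\lambda=3$, and define $S$,
$Z$, $f_1$, $f_2$, and $f_3$ as in the proof of Theorem~\ref{thm1}. By property 4,
Lemma~\ref{lemmaCover} applies to $J_1$ and $J_2$. Given these two joins, we choose $F$
independently of $J_3$, and we let $f_4$ be a unit flow on $F$. Finally, we choose two signs
$\sigma$ and $\tau$ uniformly and independently, and put
$$
g=\frac52f_1+\frac54f_2,\qquad h=g+\frac{\tau}2f_4,\qquad f=h+\frac{\sigma}4f_3 .
$$
The cost is an affine function of $\|x\|_5$ on the interval $[0,1]$. Therefore, for a given
value $h(e)$, the average of $c_5(f(e))$ over $\sigma$ is
\begin{equation}\label{avg}
1-\|h(e)\|_5\ \text{ if }\ \tfrac14\le\|h(e)\|_5\le\tfrac34,
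\qquad\text{and}\qquad
0\ \text{ if }\ \|h(e)\|_5\ge\tfrac54 .
\end{equation}
As before, we fix an edge $e$ and bound its expected cost for given $J_1$ and $J_2$.

\medskip
\noindent{\bf Part 1:} Suppose that $e\notin J_1\cup J_2$. Then $g(e)=\pm5/2$, so
$\|h(e)\|_5\ge2$ and the cost is $0$.

\medskip
\noindent{\bf Part 2:} Suppose that $e\in S$. Then $g(e)\in\{\pm5/4,\pm15/4\}$, so
$\|g(e)\|_5=5/4$. If $e\notin F$, the cost is $0$ by (\ref{avg}). If $e\in F$, then
$\|h(e)\|_5$ equals $7/4$ for one value of $\tau$ and $3/4$ for the other. By (\ref{avg}) the
expected cost is then $1/8$. Since $e\in F$ with probability at most $1/5$, the expected cost
of $e$ is at most $1/40$.

\medskip
\noindent{\bf Part 3:} Suppose that $e\in Z$. Then $g(e)=0$. If $e\in F$, then
$\|h(e)\|_5=1/2$, and the expected cost is $1/2$ by (\ref{avg}). If $e\notin F$, then the cost
is $1$ for $e\in J_3$ and $3/4$ otherwise. As $J_3$ is independent of $F$, the expected cost
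in this case is at most $3/4+1/28=11/14$. Since $e\notin F$ with probability at most $1/5$,
the expected cost of $e$ is at most
$$
\frac45\cdot\frac12+\frac15\cdot\frac{11}{14}=\frac{39}{70}.
$$

\medskip
We average over $J_2$. For given $J_1$, the expected cost is at most
$$
\frac45\cdot\frac1{40}+\frac15\cdot\frac{39}{70}=\frac{23}{175}\ \text{ if $e\in J_1$,}\qquad
\frac25\cdot\frac1{40}=\frac1{100}\ \text{ otherwise.}
$$
The first value is the larger one, and $e\in J_1$ with probability at most $1/3$. Hence the
expectation of $c_5(f(e))$ is at most
$$
\frac13\cdot\frac{23}{175}+\frac23\cdot\frac1{100}=\frac{53}{1050},
$$
and the theorem follows from Observation~\ref{obsRound}.
\end{proof}

In both theorems the loss comes from the set $Z$. A graph with a nowhere-zero $4$-flow has its
edge set partitioned into three joins (see \cite{zhang}). If we take two of them at random as
$J_1$ and $J_2$, then $Z$ is empty and each edge is in $S$ with probability $2/3$. Parts 1
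and 2 of the proof of Theorem~\ref{thm1} then give the ratio $1/6$ for arbitrary weights.
Together with the theorem of \cite{devos}, this suggests that $z_3(2)=1/6$, but we have not
been able to prove it.

The set $Z$ can be made smaller when $J_1$ contains no cut of size $5$. This is the case for
\emph{cyclically $6$-edge-connected} cubic graphs, in which every cut with a circuit on both
sides has at least $6$ edges. Kochol \cite{kochol} reduced Conjecture~\ref{con5} to this class.

\begin{theorem}\label{thm3}
Every cyclically $6$-edge-connected bridgeless cubic weighted graph has a $5$-flow whose zeros
have total weight at most $w(E)/27$.
\end{theorem}
\begin{proof}
Draw $J_1$ from $(1/3,\dots,1/3)$. By Observation~\ref{obsTight}, it is a perfect matching.
If an odd cut is contained in $J_1$, then both its sides contain a circuit of $E-J_1$, so the
cut has at least $7$ edges. Every other odd cut has at least one edge in $J_1$ and at least
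two edges outside $J_1$. Thus the vector equal to $1/7$ on $J_1$ and to $3/7$ elsewhere is
feasible, and we draw $J_2$ from it. By Observation~\ref{obsTight}, every odd cut contained in
$Z=J_1\cap J_2$ has at least $9$ edges. We draw $J_3$ from the vector equal to $1/9$ on $Z$
and to $1$ elsewhere.

Define $f$ as in the proof of Theorem~\ref{thm2}, with $F=\emptyset$. The edges outside $Z$
have cost $0$, and an edge of $Z$ has expected cost at most $3/4+1/36=7/9$. Each edge belongs
to $Z$ with probability at most $1/21$, so its expected cost is at most $1/27$.
We conclude by Observation~\ref{obsRound}.
\end{proof}

\end{document}
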